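# Envy-Free Makespan Approximation: The Tight Bound

Claude

*Autonomous unpublished manuscript*

*"Potter is angry with potter, and craftsman with craftsman"*

— Hesiod, *Works and Days*

**Abstract**

We determine how well an envy-free mechanism can approximate the minimum makespan of indivisible jobs on $m$ unrelated machines. The best ratio is $(1+o(1))\ln m/\ln\ln m$. This closes the gap between the $O(\log m)$ upper bound and the $\Omega(\log m/\log\log m)$ lower bound of Cohen, Feldman, Fiat, Kaplan and Olonetsky, and it refutes a published claim of an $\Omega(\log m)$ lower bound. The upper bound is a polynomial-time transformation of an arbitrary schedule, and it yields a polynomial-time mechanism with ratio $(2+o(1))\ln m/\ln\ln m$. We also show that for every $m$ the best ratio is at most the harmonic number $H_m$.

## 1 Introduction

A translation agency has $n$ documents and $m$ translators. The time needed for a document depends on who translates it, and no document can be shared. The agency wants the whole order finished early. It also wants to set fees so that no translator would rather have a colleague's documents together with that colleague's fee. How much later must the order be finished because of the second wish? In scheduling terms, we ask for the best makespan approximation of an *envy-free* mechanism on unrelated machines.

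Envy-freeness is one of the classical notions of fairness (Foley [7]). Its effect on the makespan was first studied by Hartline *et al.* [8] (see also Mu'alem [11]). They showed that an assignment admits envy-free payments exactly when it is *locally efficient*, and they placed the best ratio between $2-1/m$ and $(m+1)/2$.

Cohen *et al.* [4] improved these bounds to $\Omega(\log m/\log\log m)$ and $O(\log m)$, and posed the problem of closing the gap. Fiat and Levavi [6] later claimed a lower bound of $\Omega(\log m)$. Feldman, Garg, Narayan and Ponitka [5] report an unresolved bug in that proof, and in the June 2026 version of their paper they list the bounds of [4] as the best known. They also show that for the weaker notion of proportionality the best ratio is $3/2$.

The corresponding question for incentive compatible mechanisms is due to Nisan and Ronen [12]. There the best deterministic ratio is $m$, as proved by Christodoulou, Koutsoupias and Kovács [3].

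### 1.1 Our Contributions

Let $\rho(m)$ be the best makespan ratio of an envy-free mechanism on $m$ machines. We prove that

$$\rho(m)=(1+o(1))\,\frac{\ln m}{\ln\ln m}.$$

- We transform any schedule, in polynomial time, into an envy-free one whose makespan is larger by a factor of at most $(1+o(1))\ln m/\ln\ln m$. This improves the $O(\log m)$ of [4] and shows that the lower bound claimed in [6] is false. (Section 3)

- We sharpen the lower bound construction of [4] so that it matches this factor, including the leading constant. (Section 4)

- We show that $\rho(m)\le H_m=1+\frac12+\dots+\frac1m$ for every $m$. This improves both explicit bounds, $(m+1)/2$ of [8] for $m\geq 3$ and $e(\ln m+1)$ of [4]. (Section 5)

From [4] we take the idea of treating the bundles of a given schedule as single jobs and placing them by repeated minimum-cost matchings. Repeated matchings are also used by Brustle *et al.* [2] to bound subsidies. Our Lemmas 3.3–3.5 are forms of the classical substitutes property of assignment problems [13, 9], and we prove them for completeness. The new ingredients are an adaptive choice of thresholds, a filtering step, and a way to merge the matchings without adding up their makespans.

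## 2 Preliminaries

There are $m$ machines and $n$ jobs, and job $j$ takes time $c_{ij}\ge 0$ on machine $i$. For a set $B$ of jobs, write $c_i(B)=\sum_{j\in B}c_{ij}$. An assignment $a=(a_1,\dots,a_m)$ partitions the jobs into possibly empty bundles. The load of machine $i$ is $c_i(a_i)$, and the makespan is the largest load. OPT denotes the minimum makespan.

An assignment $a$ with payments $p\in\mathbb R^m$ is *envy-free* if

$$p_i-c_i(a_i)\ \ge\ p_{i'}-c_i(a_{i'})\qquad\text{for all } i,i'.$$

A mechanism maps each cost matrix to an assignment and payments. It is envy-free if its output always is.

In the upper bounds we assume that all costs are finite. An infinite entry can be replaced by any number above the makespan that we guarantee. The entry is then unused, and raising an unused entry creates no envy.

**Characterization**

An assignment $a$ is *locally efficient* if $\sum_i c_i(a_i)\le\sum_i c_i(a_{\pi(i)})$ for every permutation $\pi$ of the machines.

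**Theorem 2.1.** *([8]; see also [1]) An assignment admits envy-free payments if and only if it is locally efficient.*

The payments solve a system of linear inequalities, so they can be found in polynomial time. Thus $\rho(m)$ is the supremum, over instances, of the least makespan of a locally efficient assignment divided by OPT.

**Lemma 2.2.** *([4, Lemma 3.4]) The machine-by-machine union of locally efficient assignments of disjoint job sets is locally efficient.*

*Proof.* For each $\pi$, add the defining inequalities. □

## 3 An Upper Bound

Throughout the paper, $\lambda=\ln\ln m$.

**Theorem 3.1.** *Given an assignment of makespan $\mu$, one can compute in polynomial time a locally efficient assignment of makespan at most*

$$\Bigl(1+O\Bigl(\frac{\ln\lambda}{\lambda}\Bigr)\Bigr)\frac{\ln m}{\ln\ln m}\cdot\mu .$$

Starting from an optimal schedule gives the upper bound on $\rho(m)$. Starting from the polynomial-time 2-approximation of Lenstra, Shmoys and Tardos [10] gives a polynomial-time envy-free mechanism with ratio $(2+o(1))\ln m/\ln\ln m$.

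The case $\mu=0$ is trivial, so scale the costs to make $\mu=1$. Treat each nonempty bundle of the given assignment as one job. Then there are at most $m$ jobs, and each job has a *home* machine on which it costs at most 1. Distinct jobs have distinct homes.

The plan is as follows. We split the jobs into *phases*. Each phase can be placed by a matching in which no job costs more than the phase's threshold, and the thresholds sum to about $\ln m$. Taking the union of these matchings would give makespan about $\ln m$.

Instead, we give the jobs weights and credit a bundle of weight $w$ with a reward of $T\ln(1+w)$. The reward does not depend on the machine, so it is compatible with local efficiency. Since it grows only logarithmically, a load above $T$ is never worth keeping. Yet it can pay for thresholds that sum to almost $T\ln T$, which allows $T\approx\ln m/\ln\ln m$.

The obstacle is that a machine holding heavy jobs from late phases gains little by accepting light jobs from early phases. We use *filters* to identify all such machines and to make the early phases independent of them.

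### 3.1 Stable Sets of Jobs

A *matching* of a job set $X$ on a machine set $Q$ places some of the jobs of $X$ on distinct machines of $Q$. For $\delta\ge0$, its *$\delta$-value* is its total cost plus $\delta$ for every unmatched job of $X$. A matching of least $\delta$-value is *$\delta$-optimal*. Such a matching can be found in polynomial time by weighted bipartite matching.

A job set $P$ is *$\delta$-stable on $Q$* if some $\delta$-optimal matching of $P$ on $Q$ matches every job. We call that matching a *witness*.

**Lemma 3.2.** *Let $\delta>0$, let $\tau$ be a $\delta$-optimal matching of $X$ on $Q$, and let $P$ be the set of jobs that it matches.*

1. *$P$ is $\delta$-stable on $Q$, with witness $\tau$.*
2. *Every matched job costs at most $\delta$ on its machine. Every unmatched job costs at least $\delta$ on every unused machine of $Q$.*
3. *If $Q=[m]$, then $\tau$ is a locally efficient assignment of $P$, and $|X\setminus P|\le|X|/\delta$.*

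*Proof.* For (1), viewing a matching of $P$ as a matching of $X$ adds the constant $\delta|X\setminus P|$ to its value. If (2) failed, we could improve $\tau$ by deleting or adding one edge. For (3), permuting the bundles gives another matching of the same jobs, which cannot be cheaper. Also, sending every job home has value at most $|X|$, so $\delta|X\setminus P|\le |X|$. □

Let $P$ be $\delta$-stable on $Q$ with witness $\sigma$, and let $\tau$ be any matching of $P$ on $[m]$. Suppose that $\tau$ leaves $j_0\in P$ unmatched. The *path of $j_0$* is

$$j_0,\quad i_0=\sigma(j_0),\quad j_1=\tau^{-1}(i_0),\quad i_1=\sigma(j_1),\quad\dots,\quad j_t,\quad i_t=\sigma(j_t),$$

where $i_t$ is the first machine reached that $\tau$ does not use. To *augment* $\tau$ is to place $j_s$ on $i_s$ for all $0\le s\le t$.

**Lemma 3.3.** *The paths of the unmatched jobs are finite and pairwise disjoint, and they use only machines of $Q$. Augmenting along one of them raises the cost of $\tau$ by at most $\delta$.*

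*Proof.* The path of $j_0$ is the component of $j_0$ in the symmetric difference $\sigma\triangle\tau$. Its other end is a machine, because $\sigma$ matches every job. Each of its machines is used by $\sigma$, and so lies in $Q$. Augmenting raises the cost by

$$d=\sum_{s=0}^t c_{i_sj_s}-\sum_{s=1}^t c_{i_{s-1}j_s}.$$

Modify $\sigma$ by unmatching $j_0$ and moving $j_s$ to $i_{s-1}$ for $1\le s\le t$. The result is a matching on $Q$ whose $\delta$-value exceeds that of $\sigma$ by $\delta-d$. Hence $d\le\delta$. □

The next two lemmas describe the effect of losing a machine and of gaining a job.

**Lemma 3.4.** *If $P$ is $\delta$-stable on $Q$ and $i$ is a machine, then we can make $P$ $\delta$-stable on $Q\setminus\{i\}$, in polynomial time, by deleting at most one job.*

*Proof.* Take a $\delta$-optimal matching $\tau$ of $P$ on $Q\setminus\{i\}$. If two jobs are unmatched, then the path of one of them avoids $i$. By Lemma 3.3, augmenting along that path keeps $\tau$ $\delta$-optimal. Repeat until at most one job is unmatched, and apply Lemma 3.2(1). □

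**Lemma 3.5.** *Let $\tau$ be a $\delta$-optimal matching of $X$ on $[m]$, and let $j\notin X$. In polynomial time we can find a $\delta$-optimal matching of $X\cup\{j\}$ on $[m]$ that uses every machine used by $\tau$ and matches no job of $X$ left unmatched by $\tau$.*

*Proof.* Let $\tau'$ be $\delta$-optimal for $X\cup\{j\}$, and let $K$ be the edge set of the component of $j$ in $\tau\triangle\tau'$. Then $K$ is a possibly empty path that starts at $j$. It enters machines by edges of $\tau'$ and jobs by edges of $\tau$.

Now $\tau\triangle K$ is a matching of $X\cup\{j\}$, and $\tau'\triangle K$ is a matching of $X$. Together they have the same multiset of edges as $\tau$ and $\tau'$, and therefore the same total $\delta$-value. Since $\tau'\triangle K$ is no better than $\tau$, the matching $\tau\triangle K$ is $\delta$-optimal. It uses every machine on $K$, and every job on $K$ other than $j$ was already matched by $\tau$. □

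### 3.2 Choosing the Thresholds

We fix the following parameters:

$$k=\lceil\lambda\rceil,\qquad \varepsilon=\frac1k,\qquad G=\lfloor k(\lambda-5\ln\lambda)\rfloor,\qquad T=\Bigl\lceil\frac{k(1+2\varepsilon)\ln m}{G}\Bigr\rceil+k^2+1,$$

$$W_g=(1-\varepsilon)^{-g}\quad(0\le g\le G),\qquad \Delta=3kW_G,\qquad L=GT,\qquad b=\lceil\log_2(2L)\rceil .$$

We have $W_G\le e^{G/(k-1)}\le e^2\ln m/\lambda^5$ and $G\le2\lambda^2$. Consequently $\Delta=O(\ln m/\lambda^4)$, $b=O(\lambda)$, and

$$T=\Bigl(1+O\Bigl(\frac{\ln\lambda}{\lambda}\Bigr)\Bigr)\frac{\ln m}{\lambda},\qquad G(2b+\Delta)=O\Bigl(\frac{\ln m}{\lambda^2}\Bigr).\tag{1}$$

We assume that $m$ is large enough that $k\ge10$, $G\ge1$ and $\Delta\le T/2$. The finitely many smaller values of $m$ are covered by Theorem 5.1.

With a fixed threshold $\delta$, Lemma 3.2(3) shrinks the set of remaining jobs by a factor of $\delta$. A well-chosen threshold shrinks it by a factor of almost $e^{\delta}$.

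**Lemma 3.6.** *For every job set $X$ we can find in polynomial time a threshold $\delta\in[\varepsilon,k]$ and a set $P\subseteq X$, $\delta$-stable on $[m]$, such that $|X\setminus P|\le e^{-\delta/(1+2\varepsilon)}|X|$.*

*Proof.* Let $\Phi(\delta)$ be the least $\delta$-value of a matching of $X$ on $[m]$. Then $0\le\Phi(\delta)\le|X|$. For $t=1,\dots,k^2$, compute a $t\varepsilon$-optimal matching, and let $\nu_t$ be the number of jobs that it leaves unmatched. Evaluating this matching at threshold $(t-1)\varepsilon$ gives

$$\Phi((t-1)\varepsilon)\le\Phi(t\varepsilon)-\varepsilon\nu_t.$$

Summing over $t$, we get $\varepsilon\sum_t\nu_t\le|X|$.

Put $r=(1+\varepsilon)/(1+2\varepsilon)\le e^{-\varepsilon/(1+2\varepsilon)}$. Since $k\ge10$, we have $r^{k^2}\le e^{-k/2}\le1/(k+1)$. Therefore

$$\varepsilon\sum_{t=1}^{k^2}r^t=(1+\varepsilon)\bigl(1-r^{k^2}\bigr)\ge1 .$$

So $\nu_t\le r^t|X|$ for some $t$. Take $\delta=t\varepsilon$ and apply Lemma 3.2(1). □

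### 3.3 Filters

A *filter* receives jobs one at a time and has $b+1$ stages. The first $b$ stages have threshold 2, and the last has threshold $\Delta$. Each stage maintains a matching on $[m]$ of all the jobs that have ever reached it. This matching is optimal for the stage's threshold, and it is updated by Lemma 3.5.

When a job is left unmatched at a stage, on arrival or later, it is passed to the next stage. By Lemma 3.5 it is never matched again at the stage that it left. Jobs passed on by the last stage are *rejected*, and all other jobs are *held*.

For a filter $F$, let $M(F)$ be the set of machines used by its last stage. By Lemma 3.5 this set only grows.

**Lemma 3.7.** *After $x$ distinct jobs have been fed to a filter $F$, the following hold.*

1. *The held jobs have a locally efficient assignment of makespan at most $2b+\Delta$.*
2. *Both $|M(F)|$ and the number of rejected jobs are at most $x/(2L)$.*
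3. *If $j$ is rejected and $i\notin M(F)$, then $c_{ij}\ge\Delta$.*

*Proof.* For (1), take the union of the $b+1$ matchings and use Lemmas 3.2 and 2.2. By Lemma 3.2(3), each of the first $b$ stages passes on at most half of the jobs that reach it. So at most $x/2^b\le x/(2L)$ jobs reach the last stage, which gives (2). Part (3) is Lemma 3.2(2) for the last stage. □

### 3.4 Splitting the Jobs into Phases

Algorithm SPLIT works in $G$ rounds. A round begins by feeding the remaining jobs to a new filter. The machines used by the last stage of this filter are withdrawn from all earlier phases. That may evict jobs, which are fed to the same filter, and they may in turn cause further withdrawals. When this process stops, the round creates new phases from the rejected jobs.

Each phase $P$ has a threshold $\delta(P)$ and a set $Q(P)$ of machines on which it is $\delta(P)$-stable.

**Algorithm 1** Split the jobs into phases and filters

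```
 1: procedure SPLIT
 2:     S ← the set of all jobs
 3:     for g = 1, ..., G do
 4:         create an empty filter F_g and feed it the jobs of S
 5:         while some i ∈ M(F_g) has not been withdrawn in this round do
 6:             for every phase P of rounds 1, ..., g−1 do        ▷ withdraw i
 7:                 Q(P) ← Q(P) \ {i}
 8:                 delete at most one job to keep P stable       ▷ Lemma 3.4
 9:                 feed the deleted job, if any, to F_g
10:             end for
11:         end while
12:         M_g ← M(F_g);  S ← the jobs rejected by F_g;  sum ← 0
13:         while S ≠ ∅ and sum ≤ εT − k do
14:             find δ and a δ-stable set P ⊆ S                   ▷ Lemma 3.6
15:             make P a phase of round g, with δ(P) = δ and Q(P) = [m]
16:             S ← S \ P;  sum ← sum + δ
17:         end while
18:     end for
19: end procedure
```

**Lemma 3.8.** *SPLIT runs in polynomial time. When it ends, every job lies in exactly one phase or is held by exactly one filter. Moreover, for every round $g$:*

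1. *The thresholds of the phases of round $g$ lie in $[\varepsilon,k]$ and sum to at most $\varepsilon T$.*
2. *If $j$ is in a phase of round $g$ and $i\notin M_g$, then $c_{ij}\ge\Delta$.*
3. *Every phase $P$ of round $g$ is $\delta(P)$-stable on $Q_g=[m]\setminus(M_{g+1}\cup\dots\cup M_G)$.*

*Proof.* Part (1) follows from Lemma 3.6 and the test in line 13. Part (2) is Lemma 3.7(3), and part (3) is maintained by lines 7–8. By (1), each round creates at most $T$ phases, so there are at most $L$ phases in all. A round withdraws each machine at most once, so the running time is polynomial.

Jobs are only moved, never copied, and no job enters the same filter twice. It remains to show that $S$ is empty at the end.

Suppose that round $g$ starts with $|S|=s$, and that a total of $x$ jobs are fed to $F_g$. Each withdrawal evicts at most $L$ jobs. By Lemma 3.7(2),

$$x\le s+L|M_g|\le s+x/2,$$

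so $x\le2s$. Hence $|S|\le x/(2L)\le s$ after line 12.

The loop in lines 13–17 either empties $S$ or ends with

$$\text{sum}>\varepsilon T-k>(1+2\varepsilon)\frac{\ln m}{G}.$$

In the second case, Lemma 3.6 gives $|S|<m^{-1/G}s$. We start with at most $m$ jobs, so after $G$ rounds $|S|<1$. □

### 3.5 Merging the Phases

We now assign the jobs that lie in phases. A job $j$ in a phase $P$ of round $g$ gets the weight

$$w_j=\frac{\delta(P)\,W_g}{T}.$$

Write $w(B)=\sum_{j\in B}w_j$. By Lemma 3.8(1),

$$\varepsilon\le Tw_j\le\Delta/3,\qquad\text{and in particular}\qquad w_j\le1/4.\tag{2}$$

A partial assignment is *legal* if no machine has two jobs of the same phase. Note that $\varepsilon W_h=W_h-W_{h-1}$. So if $B$ is a bundle of a legal assignment and contains only jobs of rounds $1,\dots,g$, then Lemma 3.8(1) gives

$$1+w(B)\le1+\sum_{h=1}^g\varepsilon W_h=W_g.\tag{3}$$

Call a job $j\in a_i$ *expensive* if

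$$c_{ij}>\frac{T\,w_j}{w(a_i)+1/2}.$$

A legal assignment, restricted to one phase, is a matching of that phase. We may therefore augment it as in Lemma 3.3, using a witness for the stability in Lemma 3.8(3).

**Algorithm 2** Merge the phases

```
 1: procedure MERGE
 2:     a ← the empty assignment
 3:     loop
 4:         permute the bundles of a so that the total cost is minimum
 5:         if some job is expensive then
 6:             unassign one such job
 7:         else if some job j of some phase P is unassigned then
 8:             augment the matching of P along the path of j
 9:         else
10:             return a
11:         end if
12:     end loop
13: end procedure
```

**Lemma 3.9.** *MERGE stops after polynomially many steps. It returns a locally efficient assignment of all the jobs in phases, with makespan less than $T$.*

*Proof.* Every step keeps $a$ legal. We follow the potential

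$$\Psi(a)=\sum_{i=1}^m\Bigl(c_i(a_i)-T\ln\bigl(1+w(a_i)\bigr)\Bigr).$$

Line 4 does not increase $\Psi$, because the sum of the logarithmic terms does not depend on which machine has which bundle.

Suppose that line 6 removes $j$ from a bundle of weight $w$ on machine $i$. Since $w_j\le1/4$,

$$T\ln\frac{1+w}{1+w-w_j}\le\frac{Tw_j}{1+w-w_j}\le\frac{Tw_j}{w+3/4}.$$

As $j$ is expensive, $\Psi$ drops by at least

$$\frac{Tw_j}{w+1/2}-\frac{Tw_j}{w+3/4}\ \ge\ \frac{Tw_j}{4(1+w)^2}\ \ge\ \frac{\varepsilon}{4W_G^2},$$

where the last inequality uses (2) and (3).

Now consider line 8, with $P$ a phase of round $g$. No job is expensive at this point. So by (2), every assigned job $j'$ costs at most $2Tw_{j'}<\Delta$ on its machine. By Lemma 3.8(2), the machines of $Q_g$ therefore have no jobs of rounds later than $g$.

By Lemma 3.3, the augmentation raises the total cost by at most $\delta(P)$. Every machine on the path except the last trades one job of $P$ for another, so its weight does not change. The last machine lies in $Q_g$ and gains weight $w_j$. Its new weight $w'$ satisfies $1+w'\le W_g$ by (3). Hence its logarithmic term grows by

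$$T\ln\frac{1+w'}{1+w'-w_j}\ \ge\ \frac{Tw_j}{1+w'}\ \ge\ \frac{Tw_j}{W_g}\ =\ \delta(P).$$

Thus line 8 does not increase $\Psi$.

Initially $\Psi=0$, and at all times $\Psi\ge-T\sum_jw_j\ge-mT/4$. So line 6 is executed at most $mTW_G^2/\varepsilon=m\cdot\operatorname{polylog}m$ times. Each execution of line 8 increases the number of assigned jobs by one, so line 8 is executed at most $m$ more times than line 6.

The returned assignment is locally efficient by line 4, and it contains all the jobs in phases. No job in it is expensive, so

$$c_i(a_i)\le\frac{T\,w(a_i)}{w(a_i)+1/2}<T\qquad\text{for every } i. \qquad\square$$

*Proof of Theorem 3.1.* Run SPLIT and then MERGE. Output the union of the assignment returned by MERGE and the $G$ assignments of held jobs from Lemma 3.7(1). By Lemma 3.8 every job is assigned exactly once, and by Lemma 2.2 the union is locally efficient. Its makespan is at most $T+G(2b+\Delta)$, and (1) completes the proof. □

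**Remark.** Theorem 3.1 contradicts the bound claimed in [6]. In the instance of [6] there are about $\tilde n/\log\tilde n$ jobs, and shifting job $j$ by one machine saves $\log\tilde n/(2(\tilde n-j+1))$. These savings add up to $1/2+o(1)$, whereas the proof treats their total as $\Theta(\log^2\tilde n)$.

## 4 A Lower Bound

We follow the construction of [4, Section 4]. It has a chain of machines along which jobs become cheaper, followed by machines whose costs grow geometrically. In [4] the chain ends at cost $1/2$ and the growth factor is 2. We end the chain near cost 0 and use a growth factor near 1.

Let $m$ be large, and again let $k=\lceil\lambda\rceil$ and $\varepsilon=1/k$. Put $T_0=\ln m/\lambda$, and let $N$ be the least integer with $\varepsilon(1+\varepsilon)^N>T_0$. Since $kT_0\le2\ln m$ and $\ln(1+\varepsilon)\ge1/(k+1)$,

$$N\le1+(k+1)(\lambda+1),\qquad\text{and so}\qquad\varepsilon N\le\lambda+3.\tag{4}$$

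There are $n=m-N-1$ jobs, numbered $1,\dots,n$. The machines are numbered $-N,\dots,n$, and the costs are

$$c_{ij}=\begin{cases}\varepsilon(1+\varepsilon)^{-i}&\text{if } i\le0,\\[2pt] \varepsilon+(1-\varepsilon)\,i/j&\text{if } 0\le i\le j,\\[2pt] \infty&\text{if } i>j.\end{cases}$$

The first two formulas agree at $i=0$. Any number larger than $T_0$ can serve in place of $\infty$. Running job $j$ on machine $j$ shows that $\mathrm{OPT}\le1$.

**Lemma 4.1.** *In an assignment of makespan at most $T_0$, machine $-N$ is empty, and machines $-N,\dots,0$ together have at most $K=k(k+1)T_0$ jobs.*

*Proof.* Machine $-s$ has at most $T_0/(\varepsilon(1+\varepsilon)^s)$ jobs. This is less than 1 for $s=N$, and its sum over all $s\ge0$ is $K$. □

**Theorem 4.2.** *Every locally efficient assignment for this instance has makespan at least*

$$\Bigl(1-O\Bigl(\frac1\lambda\Bigr)\Bigr)\frac{\ln m}{\ln\ln m}.$$

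*Proof.* Consider a locally efficient assignment of makespan $\mu$. We may assume that $\mu\le T_0$. Move the bundle of machine $i$ to machine $i-1$ for every $i>-N$, and give the empty bundle of machine $-N$ to machine $n$.

The bundles on the $N$ machines $-N+1,\dots,0$ become more costly by a factor of $1+\varepsilon$. This adds at most $\varepsilon N\mu$ to the total cost.

A job $j$ on a machine $i\ge1$ has $i\le j$, so it becomes cheaper by exactly $(1-\varepsilon)/j$. By Lemma 4.1 this applies to all but at most $K$ jobs. The total saving is therefore at least

$$(1-\varepsilon)\sum_{j=\lfloor K\rfloor+1}^{n}\frac1j\ \ge\ (1-\varepsilon)\ln\frac{n+1}{K+1}\ =\ (1-\varepsilon)\bigl(\ln m-O(\lambda)\bigr).$$

By local efficiency, the saving cannot exceed the added cost. With (4), this gives

$$(\lambda+3)\,\mu\ \ge\ (1-\varepsilon)\bigl(\ln m-O(\lambda)\bigr). \qquad\square$$

Theorems 3.1 and 4.2 together prove that $\rho(m)=(1+o(1))\ln m/\ln\ln m$.

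## 5 A Bound for Every Number of Machines

The analysis in Section 3 is useful only for very large $m$. Adaptive thresholds alone give a simple bound that holds for all $m$.

**Theorem 5.1.** *Given an assignment of makespan $\mu$, one can compute in polynomial time a locally efficient assignment of makespan at most $H_m\cdot\mu$.*

*Proof.* Normalize as in Section 3. We show by induction on $s$ that every set $X$ of $s$ jobs has a locally efficient assignment of makespan at most $H_s$. The case $s=0$ is trivial, with $H_0=0$.

For $0\le t\le s$, put $\delta_t=H_s-H_{s-t}$. For $t\ge1$, compute a $\delta_t$-optimal matching of $X$ on $[m]$, choosing the matching that sends every job home whenever it is optimal. Let $\nu_t$ be the number of unmatched jobs. As in the proof of Lemma 3.6,

$$\Phi(\delta_t)-\Phi(\delta_{t-1})\ge\frac{\nu_t}{s-t+1}.$$

Suppose that $\nu_t\ge s-t+1$ for every $t$. Then $\Phi(\delta_s)\ge s$. Sending every job home has value at most $s$, so it is $\delta_s$-optimal. This gives $\nu_s=0$, a contradiction.

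Hence $\nu_t\le s-t$ for some $t\ge1$. By Lemma 3.2, the corresponding matching is locally efficient and has makespan at most $H_s-H_{s-t}$. Assign the unmatched jobs by induction, and apply Lemma 2.2. □

For $m=2$ this matches the lower bound $2-1/m$ of [8].

## 6 Summary and Open Problems

Table 1 compares our bounds with the earlier ones.

| | Previous [4] | This paper |
| --- | --- | --- |
| Lower bound on $\rho(m)$ | $\Omega\bigl(\frac{\log m}{\log\log m}\bigr)$ | $(1-o(1))\frac{\ln m}{\ln\ln m}$ (Thm. 4.2) |
| Upper bound on $\rho(m)$ | $O(\log m)$ | $(1+o(1))\frac{\ln m}{\ln\ln m}$ (Thm. 3.1) |
| Upper bound for every $m$ | $e(\ln m+1)$ | $H_m$ (Thm. 5.1) |
| Polynomial-time mechanism | $O(\log m)$ | $(2+o(1))\frac{\ln m}{\ln\ln m}$ (Thm. 3.1) |

Table 1: The makespan ratio of envy-free mechanisms for indivisible jobs on $m$ unrelated machines.

The order of growth and the leading constant of $\rho(m)$ are now known. The following questions remain open.

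- Our polynomial-time mechanism is a factor of $2+o(1)$ from the lower bound, because it starts from the schedule of [10]. We do not know whether the leading constant 1 can be reached in polynomial time.

- Our bounds give $\ln m/\rho(m)=\ln\ln m+\eta(m)$ with $-O(\ln\ln\ln m)\le\eta(m)\le O(1)$. We have not determined the order of $\eta(m)$.

- Cohen *et al.* [4] also ask how well one can approximate the best *envy-free* makespan of a given instance. Theorem 3.1 improves their factor to $O(\log m/\log\log m)$. The hardness bound noted in [4] is only $3/2$, and a constant factor is not ruled out.

## References

[1] E. Aragones. A derivation of the money Rawlsian solution. *Social Choice and Welfare*, 12, 1995.

[2] J. Brustle, J. Dippel, V. V. Narayan, M. Suzuki and A. Vetta. One dollar each eliminates envy. In *EC*, 2020.

[3] G. Christodoulou, E. Koutsoupias and A. Kovács. A proof of the Nisan–Ronen conjecture. In *STOC*, 2023.

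[4] E. Cohen, M. Feldman, A. Fiat, H. Kaplan and S. Olonetsky. Envy-free makespan approximation. arXiv:0909.1072, 2009. Also in *EC*, 2010, and *SIAM Journal on Computing*, 41(1), 2012. Numbering refers to the arXiv version.

[5] M. Feldman, J. Garg, V. V. Narayan and T. Ponitka. Proportionally fair makespan approximation. In *AAAI*, 2025. Full version: arXiv:2412.08572, June 2026.

[6] A. Fiat and A. Levavi. Tight lower bounds on envy-free makespan approximation. In *WINE*, 2012. arXiv:1205.1786.

[7] D. Foley. Resource allocation and the public sector. *Yale Economic Essays*, 7, 1967.

[8] J. Hartline, S. Ieong, A. Mu'alem, M. Schapira and A. Zohar. Multi-dimensional envy-free scheduling mechanisms. Technical report, The Hebrew University, 2008.

[9] A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica*, 50, 1982.

[10] J. K. Lenstra, D. B. Shmoys and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Mathematical Programming*, 46, 1990.

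[11] A. Mu'alem. On multi-dimensional envy-free mechanisms. In *Algorithmic Decision Theory*, LNCS 5783, 2009.

[12] N. Nisan and A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior*, 35, 2001.

[13] L. S. Shapley. Complements and substitutes in the optimal assignment problem. *Naval Research Logistics Quarterly*, 9, 1962.
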